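\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}

\theoremstyle{plain}
\newtheorem{Th}{Theorem}[section]
\newtheorem{Lemma}[Th]{Lemma}

\theoremstyle{definition}
\newtheorem{Conj}[Th]{Conjecture}
\newtheorem{Prob}[Th]{Problem}
\newtheorem{Rem}{Remark}

\begin{document}

\title{The most differences for few sums}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that $|A+A|=K|A|$ implies $|A-A|\le (K^2-K+1)|A|$ for large $K$, and that this bound is approached at every integer $K$. We also find the correct order of the exponent in Pl\"unnecke's inequality for differences.
\end{abstract}

\maketitle

\section{Introduction}

How many differences can a set have if it has few sums? For a finite nonempty set $A$ in a commutative group write
\[ \sigma(A)=\frac{|A+A|}{|A|},\qquad \delta(A)=\frac{|A-A|}{|A|}. \]
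The classical answer is $\delta\le\sigma^2$. It comes from Ruzsa's triangle inequality \cite{r78},
\begin{equation}\label{tri}
|Z|\,|X-Y|\le |X+Z|\,|Y+Z|,
\end{equation}
in which $Z$ may of course be replaced by $-Z$.

Hennecart, Robert and Yudin \cite{hry} showed that the exponent 2 is correct. The lattice points of a large $d$-dimensional simplex have $\sigma\approx 2^d$ and $\delta\approx\binom{2d}{d}$, so $\delta$ has the order $\sigma^2/\sqrt{\log\sigma}$; see also \cite{r09}. This leaves open whether a factor tending to infinity can always be saved. For convex bodies such a saving in \eqref{tri} was proved by Schoen and Shkredov \cite{ss}. For general sets Staps \cite{staps} proved that $\delta<\sigma^2$ unless $A$ is a coset.

We shall see that no unbounded factor can be saved, even for sets of integers. In arbitrary groups not even a constant can be saved, and for large $\sigma$ the sharp inequality is
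\[ \delta\le \sigma^2-\sigma+1 . \]

There is a companion problem for two sets. If $|A+B|\le K|A|$, then by Pl\"unnecke's inequality, in the form given by Petridis \cite{petridis}, some nonempty $X\subset A$ satisfies
\begin{equation}\label{plu}
|X+jB|\le K^j|X| \quad\text{for all } j\ge0,
\end{equation}
where $jB$ is the set of $j$-fold sums and $0B=\{0\}$. Gyarmati, Hennecart and Ruzsa \cite{ghr} posed the problem of estimating the analogous quantity
\[ \mu(A,B)=\min_{\emptyset\ne X\subset A}\frac{|X-B|}{|X|}, \]
which is not bounded in terms of $K$ alone. They proved that
\[ \mu(A,B)\ll K\exp\big(2\sqrt{\log K\log |A|}\big), \]
and their examples fall short of this by a power of $\log\log|A|$ in the exponent. In Section \ref{two} we close this gap.

Our first example consists of a subgroup and several translates of a thin set that has all differences but few sums. The same layout, with the roles of sums and differences exchanged, was used by Lin and Li \cite{linli} to show that the exponent in the opposite inequality $\sigma\le\delta^2$ is correct. Haight \cite{haight} and Ruzsa \cite{r16} constructed sets that have all differences and even few $k$-fold sums; for two summands a classical example with digits will do. Most of our work on the first problem goes into the upper bound.

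\section{The main results}

All sets whose sums and differences we count are finite and nonempty, and all groups are commutative.

\begin{Th}\label{main}
There is an absolute constant $K_0$ such that every set $A$ with $\sigma(A)=K\ge K_0$ satisfies
\begin{equation}\label{sharp}
\delta(A)\le K^2-K+1 .
\end{equation}
For every positive integer $k$ there is a sequence of sets with
\[ \sigma\to k,\qquad \delta\to k^2-k+1 . \]
\end{Th}

The proof gives no information for small $K$.

\begin{Prob}
Does \eqref{sharp} hold for all $K\ge1$?
\end{Prob}

Put
\[ F(K)=\sup\{\delta(A):\sigma(A)\le K\}, \]
where $A$ runs over subsets of all groups, and define $F_\Z(K)$ in the same way with $A\subset\Z$.

\begin{Th}\label{FF}
For all sufficiently large real $K$ we have
\[ K^2-2K\le F(K)\le K^2-K+1,\qquad F_\Z(K)\ge \frac{K^2}2-3K . \]
\end{Th}

Thus $F_\Z(K)$ has the order $K^2$, with a constant between $1/2$ and $1$ which we do not determine. We expect the lower value, for the following reason.

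\begin{Conj}
Every set of integers satisfies
\[ (2|A|-1)\,|A-A|\le|A+A|^2 . \]
\end{Conj}

Arithmetic progressions give equality here.

Our result on two sets is the following.

\begin{Th}\label{sub}
Let $K>1$ and $m\ge1$.
\begin{itemize}
\item[(a)] If $|A|\le m$ and $|A+B|\le K|A|$, then
\[ \mu(A,B)\le K\exp\sqrt{2\log K\log m}. \]
\item[(b)] If $m\ge m_0(K)$, there are sets $A,B$ of integers with $|A|\le m$, $|A+B|\le K|A|$ and
\[ \mu(A,B)\ge \exp\big(c\sqrt{\log K\log m}\big), \]
where $c>0$ is an absolute constant. For $K\ge2$ one can take $m_0(K)=1$.
\end{itemize}
\end{Th}

Part (a) is the bound of \cite{ghr} with a slightly better constant; the new part is (b). The pair $A=\{0\}$, $B=\{1,\dots,\lfloor K\rfloor\}$ has $\mu=\lfloor K\rfloor$. Hence, uniformly for $K\ge2$ and $m\ge1$, the largest possible value of $\log\mu(A,B)$ has the order
\[ \log K+\sqrt{\log K\log m}. \]

\begin{Prob}
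What is the best value of $c$ when $K$ is fixed and $m\to\infty$?
\end{Prob}

\section{The construction}\label{con}

Here we prove the second statement of Theorem \ref{main} and the lower bounds of Theorem \ref{FF}.

Let $q=7^d$ and
\[ P=\Big\{\sum_{i<d}\varepsilon_i7^i:\ \varepsilon_i\in\{0,1,3\}\Big\}\subset I=\Big\{0,1,\dots,\frac{q-1}2\Big\}. \]
The three digits have all the differences $-3,\dots,3$, but only six sums. Therefore
\[ |P|=3^d,\qquad |P+P|=6^d,\qquad P-P=I-I, \]
and the last set is an interval of $q$ integers. Fix a set $T$ of $k$ integers such that $0\in T$ and $|T-T|=k^2-k+1$, for instance $T=\{2^i-1:0\le i<k\}$. We let $d\to\infty$.

Fix $0<\theta\le1$, take any $U\subset\Z_q$ with $|U|=\lceil\theta q\rceil$, and put
\[ A=(U\times\{0\})\cup(P\times T)\subset\Z_q\times\Z . \]
Then $|A|=\theta q+o(q)$, and
\[ A-A=\Z_q\times(T-T),\qquad A+A\subset(\Z_q\times T)\cup\big((P+P)\times(T+T)\big). \]
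Consequently
\[ \sigma(A)\le \frac k\theta+o(1),\qquad \delta(A)\to\frac{k^2-k+1}\theta . \]
For $\theta=1$ the sumset contains $\Z_q\times T$, so $\sigma(A)\to k$, as claimed in Theorem \ref{main}. For a given $K>1$ let $k$ be the largest integer below $K$, and let $\theta$ decrease to $k/K$. We obtain
\[ F(K)\ge \frac{(k^2-k+1)K}{k}\ge (k-1)K\ge K^2-2K . \]

To get sets of integers consider
\[ A=(I\times\{0\})\cup(P\times T)\subset\Z^2 . \]
Now $|A|=q/2+o(q)$. Since $|I+I|=q$, we still have
\[ |A+A|\le kq+o(q),\qquad |A-A|=(k^2-k+1)q. \]
The map $(x,y)\mapsto x+Ny$ with large $N$ carries $A$ into $\Z$ and preserves these three cardinalities. Taking for $k$ the largest integer below $K/2$ we find
\[ F_\Z(K)\ge2(k^2-k+1)\ge K^2/2-3K . \]

\section{From differences to a subgroup}\label{str}

Suppose that the first statement of Theorem \ref{main} is false. Then there is a sequence of sets $A$ with
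\begin{equation}\label{bad}
K=\sigma(A)\to\infty,\qquad \delta(A)>K^2-K+1 .
\end{equation}
In this section and the next, asymptotic notation refers to this sequence, and we discard finitely many of its terms when necessary. Our first aim is to show that $A$ is almost a coset.

Write $n=|A|$, $S=A+A$, $D=A-A$, and
\[ A(x)=A\cap(A+x),\qquad \rho(x)=|A(x)|/n . \]
An element $x$ has $n\rho(x)$ representations as a difference, so $\sum\rho(x)=n$. As usual, $y_+=\max(y,0)$.

\begin{Lemma}\label{root}
With $u=1/(K-1)$ we have
\[ \sum_{x\in D}\big(\sqrt{\rho(x)}-u\big)_+\le n . \]
\end{Lemma}

\begin{proof}
We use the inclusion $A+A(x)\subset S\cap(S+x)$ of Katz and Koester \cite{kk}. Summing over $x$ gives
\[ \sum_{x\in D}|A+A(x)|\le|S|^2=K^2n^2 . \]
Subtracting $n|D|\ge(K^2-K+1)n^2$ we get
\[ \sum_{x\in D}\big(|A+A(x)|-n\big)\le(K-1)n^2 . \]
Every term here is nonnegative. Moreover, by \eqref{tri},
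\[ |A+A(x)|^2\ge|A(x)|\,|D|\ge(K-1)^2\rho(x)n^2 . \]
The claim follows on dividing by $(K-1)n$.
\end{proof}

Lemma \ref{root} says nothing about differences with $\rho(x)\le u^2$, and these might account for most pairs of elements of $A$. The main point of the next proof is to exclude this.

\begin{Lemma}\label{energy}
We have $\sum\rho(x)\big(1-\rho(x)\big)=o(n)$.
\end{Lemma}

\begin{proof}
Split $D$ into three parts $D_1,D_2,D_3$ according as
\[ \rho\le4u^2,\qquad 4u^2<\rho\le K^{-3/4},\qquad \rho>K^{-3/4}. \]
On $D_2\cup D_3$ we have $\sqrt\rho-u\ge\sqrt\rho/2$, so $\sum_{D_2\cup D_3}\sqrt\rho\le2n$ by Lemma \ref{root}. This implies
\begin{equation}\label{parts}
|D_3|\le2K^{3/8}n,\qquad \sum_{D_2}\rho\le2K^{-3/8}n,
\end{equation}
and
\begin{equation}\label{squares}
\sum_{D_1\cup D_2}\rho^2\le4u^2n+2K^{-9/8}n=O(K^{-9/8}n).
\end{equation}

Consider the quadruples $(a,a',b,b')\in A^4$ with $a+a'=b+b'$. Call one \emph{good} if both $a-b$ and $a-b'$ lie in $D_3$, and \emph{bad} otherwise. There are $n^2\rho(x)^2$ quadruples with $a-b=x$, and equally many with $a-b'=x$. Hence by \eqref{squares} the number of bad quadruples is $O(K^{-9/8}n^3)$.

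Put $N=K^{-17/16}n$. The number of pairs $(a,a')$ whose sum has fewer than $2N$ representations is at most
\[ 2N|S|=2K^{-1/16}n^2 . \]
The number of pairs that extend to more than $N$ bad quadruples is
\[ O(K^{-9/8}n^3/N)=O(K^{-1/16}n^2). \]
Every other pair extends to at least $N$ good quadruples. In each quadruple
\[ a-a'=(a-b)+(a-b'). \]
So the difference of such a pair belongs to the set $R$ of elements that have at least $N$ representations as an ordered sum of two elements of $D_3$. By \eqref{parts},
\[ |R|\le|D_3|^2/N\le4K^{29/16}n . \]
We conclude that
\[ \sum_{D_1}\rho\le\sum_{x\notin R}\rho(x)+4u^2|R|=O(K^{-1/16}n)+O(K^{-3/16}n). \]

Thus $D_1$ and $D_2$ contribute $o(n)$ to $\sum\rho$, and $\sum_{D_3}\rho=n-o(n)$. On $D_3$ we have $u\le uK^{3/8}\sqrt\rho$, and $uK^{3/8}\to0$. Hence Lemma \ref{root} gives $\sum_{D_3}\sqrt\rho\le n+o(n)$, and so
\[ \sum_{D_3}(\sqrt\rho-\rho)=o(n). \]
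It remains to note that $\rho(1-\rho)\le2(\sqrt\rho-\rho)$ for $0\le\rho\le1$.
\end{proof}

The passage from here to a subgroup is a known argument, which goes back to Fournier \cite{fournier}.

\begin{Lemma}\label{coset}
There is a finite subgroup $H$ with $|H|\sim n$, one of whose cosets contains $n-o(n)$ elements of $A$.
\end{Lemma}

\begin{proof}
Choose positive numbers $\varepsilon\to0$ such that $\sum\rho(1-\rho)\le\varepsilon^2n$, and put
\[ W_j=\{x:\rho(x)\ge1-j\varepsilon\}\qquad(1\le j\le5). \]
These sets are symmetric and contain $0$, and $|W_j|\le n/(1-j\varepsilon)$. Since $1-\rho(x)=|A\setminus(A+x)|/n$ is subadditive, we have $W_i+W_j\subset W_{i+j}$. The choice of $\varepsilon$ gives
\begin{equation}\label{W1}
|W_1|\ge\sum_{W_1}\rho\ge(1-\varepsilon)n .
\end{equation}

If $x\in W_4$, then $W_1$ and $x+W_1$ are subsets of $W_5$, and they are too large to be disjoint. So $x\in W_1-W_1\subset W_2$. It follows that $H=W_2$ is a subgroup, and $|H|\sim n$. By \eqref{W1} at least $(1-\varepsilon)n^2$ pairs of elements of $A$ have their difference in $H$. Hence some coset contains at least $(1-\varepsilon)n$ elements of $A$.
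\end{proof}

\section{Sets close to a subgroup}

We continue to assume \eqref{bad}. After a translation the coset of Lemma \ref{coset} is $H$ itself. We measure sets by $\|X\|=|X|/|H|$, and put
\[ E=H\setminus A,\qquad\alpha=\|E\|,\qquad\beta=\|A\setminus H\|,\qquad\nu=\|A\|=1-\alpha+\beta . \]
Then $\alpha,\beta\to0$. Let $\pi$ be the quotient map modulo $H$, let $Q=\pi(A)$ and $k=|Q|$.

Since $S\supset A+(A\cap H)$, we have $K\nu=\|S\|\ge k(1-\alpha)$. On the other hand
\begin{equation}\label{Dk}
(K^2-K+1)\nu<\|D\|\le|Q-Q|\le k^2-k+1 .
\end{equation}
Together these show that
\begin{equation}\label{asy}
k\sim K,\qquad\|D\|\sim|Q-Q|\sim k^2 .
\end{equation}
To contradict \eqref{Dk} we need a more exact lower bound for $\|S\|$. We count separately the sums inside and outside $A+H$.

\begin{Lemma}\label{inside}
$\|S\cap(A+H)\|\ge k(1-\alpha/2)$.
\end{Lemma}

\begin{proof}
For each $i\in Q$ fix an element $a_i\in A$ with $\pi(a_i)=i$, and put
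\[ B_i=(A-a_i)\cap H,\qquad E_i=H\setminus(S-a_i). \]
We have to show that $\sum\|E_i\|\le\alpha k/2$.

If $x\in E_i$ and $b\in B_i$, then $x-b\notin A$, for otherwise $a_i+x=(a_i+b)+(x-b)$ would be in $S$. Thus $E_i-B_i\subset E$. As $0\in B_i$, in particular $E_i\subset E$, which settles the case $\alpha=0$. Inequality \eqref{tri} with $Z=-(E_i\cap E_j)$ gives
\[ \|E_i\cap E_j\|\,\|B_i-B_j\|\le\alpha^2 . \]

The $k^2$ numbers $\|B_i-B_j\|$ are at most 1, and their sum is at least $\|D\|\sim k^2$. So all but $o(k^2)$ of them exceed $1/2$. For these pairs $\|E_i\cap E_j\|\le2\alpha^2$, and for the rest $\|E_i\cap E_j\|\le\alpha$. By the Cauchy--Schwarz inequality on $E$,
\[ \Big(\sum_i\|E_i\|\Big)^2\le\alpha\sum_{i,j}\|E_i\cap E_j\|\le\alpha^2k^2\big(2\alpha+o(1)\big). \]
The last factor tends to 0, and the lemma follows.
\end{proof}

\begin{Lemma}\label{outside}
$\|S\setminus(A+H)\|\ge k\beta$.
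\end{Lemma}

\begin{proof}
Write $S'=S\setminus(A+H)$. For $z\in A\setminus H$ let
\[ Q_z=\{i\in Q:i+\pi(z)\in Q\}. \]
Each pair $(i,j)\in Q_z^2$ has the same difference as another pair of $Q^2$, namely $(i+\pi(z),j+\pi(z))$. Therefore $|Q-Q|\le k^2-|Q_z|^2/2$, and by \eqref{asy} we have $|Q_z|=o(k)$ uniformly in $z$.

For each $x\in D$ fix a representation $x=b_x-b'_x$ with $b_x,b'_x\in A$. Given $z$, those $x$ for which $\pi(b_x)$ or $\pi(b_x')$ belongs to $Q_z$ lie in at most $2k|Q_z|$ cosets, so their number is $o(|D|)$. For all other $x$ we have
\[ (b_x+z,\ b'_x+z)\in S'\times S'. \]
This pair determines first $x$ and then $z$. Hence
\[ \|S'\|^2\ge\big(1-o(1)\big)\|D\|\beta=\big(1-o(1)\big)k^2\beta\ge k^2\beta^2 . \qedhere \]
\end{proof}

\begin{proof}[Proof of Theorems \ref{main} and \ref{FF}]
The last two lemmas give
\[ K\nu=\|S\|\ge k(1-\alpha/2+\beta). \]
The quantity in parentheses is at least $\nu$, and also at least $(1+\nu)/2\ge\sqrt\nu$. So $K\ge k$ and $K^2\nu\ge k^2$. The function $1-1/y+1/y^2$ increases for $y\ge2$, whence
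\[ (K^2-K+1)\nu=K^2\nu\Big(1-\frac1K+\frac1{K^2}\Big)\ge k^2\Big(1-\frac1k+\frac1{k^2}\Big)=k^2-k+1 . \]
This contradicts \eqref{Dk} and proves \eqref{sharp}.

Sets with $\sigma<K_0$ have $\delta<K_0^2$, so we also obtain $F(K)\le K^2-K+1$ for $K\ge K_0+1$. The remaining statements were proved in Section \ref{con}.
\end{proof}

\section{Two sets}\label{two}

In this section we prove Theorem \ref{sub}. The example is based on a number system whose digits sit on a binary tree. Adding a unit at a leaf increases a certain weight only by 1, while subtracting a unit at a well chosen leaf forces a borrow that runs up to the root.

Let $J=2^r$ with an integer $r\ge8$. Write
\[ r=r_0+\dots+r_{h-1},\qquad i+8\le r_i\le i+16, \]
with integers $r_i$. This is possible: for a given $h\ge1$ such sums fill an interval of $8h+1$ integers, and passing to $h+1$ increases the first of them by $h+8\le8h+1$. Put
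\[ q_i=2^{r_i}+1,\qquad w_0=1,\qquad w_{i+1}=(q_i-1)w_i . \]
Then
\begin{equation}\label{q}
w_h=J,\qquad\sum\frac1{q_i}\le\frac1{128},\qquad\prod q_i\le2J .
\end{equation}

Take a complete binary tree with $2^h$ leaves on level $0$ and the root $o$ on level $h$. Its vertices other than $o$ are called \emph{digits}. On each level $i<h$ arrange the digits in a row, and append one new vertex at the end of the row. These $h$ new vertices and the root are called \emph{counters}. Let $V$ be the set of all digits and counters, so that $2^h\le|V|\le3\cdot2^h$. For a vertex $v$ on level $i$ write $w_v=w_i$. If $v$ is a digit, write also $q_v=q_i$, and let $v^+$ be the next vertex in its row and $v^\uparrow$ its parent.

Let $\Gamma$ be the commutative group with generators $e_v$, $v\in V$, and one relation
\begin{equation}\label{rel}
q_ve_v=e_{v^+}+e_{v^\uparrow}
\end{equation}
for each digit $v$. Since $q_iw_i=w_i+w_{i+1}$, the formula $w(e_v)=w_v$ defines a homomorphism $w:\Gamma\to\Z$, which we call the \emph{weight}.

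\begin{Lemma}\label{normal}
The group $\Gamma$ is isomorphic to $\Z^{h+1}$. Every $g\in\Gamma$ has a unique expansion $g=\sum g_ve_v$ with integer coefficients such that $0\le g_v<q_v$ for all digits $v$. The set $\Gamma^+$ of elements with no negative coefficient is closed under addition.
\end{Lemma}

\begin{proof}
Order the vertices by increasing level, and within a level by their place in the row. Both $v^+$ and $v^\uparrow$ come after $v$. Given any integer combination of the generators, go through the digits in this order, reduce each coefficient modulo $q_v$, and carry the quotient by \eqref{rel}. This produces an expansion, and nonnegative coefficients stay nonnegative.

In a nontrivial combination of the relations, look at the first digit $v$ whose relation occurs. The coefficient of $e_v$ is a nonzero multiple of $q_v$. Hence the expansion is unique, and the relations are independent. The rank of $\Gamma$ is therefore the number of counters, which is $h+1$.

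Finally, \eqref{rel} expresses $e_{v^+}$ by $e_v$ and $e_{v^\uparrow}$. Descending from the root we see that $\Gamma$ is generated by $e_o$ and the generators at the beginning of the $h$ rows. A group of rank $h+1$ with $h+1$ generators is free.
\end{proof}

Call a leaf $\lambda$ an \emph{exit} of $g\in\Gamma^+$ if $g_o=0$ and every digit $v$ on the path from $\lambda$ to the root satisfies the following conditions:
\begin{itemize}
\item[(i)] $g_v=0$;
\item[(ii)] $1\le g_{v'}\le q_v-2$, where $v'$ is the sibling of $v$ in the tree;
\item[(iii)] $g_{v^+}\ge1$ if $v^+$ is a digit.
\end{itemize}
By (i) and (ii) an element has at most one exit. If it has an exit $\lambda$, we put $g^*=g-e_\lambda$.

\begin{Lemma}\label{exit}
The map $g\mapsto g^*$ is injective, and its values lie outside $\Gamma^+$.
\end{Lemma}

\begin{proof}
Applying \eqref{rel} along the path we get
\[ g^*=g-e_o+\sum_v\big((q_v-1)e_v-e_{v^+}\big), \]
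where $v$ runs over the digits of the path. None of the vertices $v^+$ is on the path. So by (i) and (iii) this formula gives the expansion of $g^*$ without any further carry. The coefficient of the root is $-1$, hence $g^*\notin\Gamma^+$. Each digit $v$ of the path has the coefficient $q_v-1$, and by (ii) its sibling has a smaller one. Thus we can recover the path from $g^*$, starting at the root, and then we know $\lambda$ and $g$.
\end{proof}

We now choose $g\in\Gamma^+$ at random, with probability $e^{-w(g)/J}/\Omega$, where
\[ \Omega=\sum_{g\in\Gamma^+}e^{-w(g)/J}. \]
By Lemma \ref{normal} the coefficients $g_v$ are independent.

\begin{Lemma}\label{prob}
The probability that $g$ has an exit is at least $2^h/(8J)$. The expectation of $e^{w(g)/(2J)}$ is at most $2^{|V|}$. We have $\log\Omega=O(2^h)$ with an absolute constant.
\end{Lemma}

\begin{proof}
The probabilities of the values $0,\dots,q_v-1$ of a digit decrease, and the first is at most $e$ times the last, because $(q_v-1)w_v\le J$. So the value $0$ has probability at least $1/q_v$, and every value has probability at most $3/q_v$. The root has the value $0$ with probability $1-1/e>1/2$.

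Fix a leaf. By \eqref{q}, condition (i) holds along its path with probability at least $1/(2J)$. Conditions (ii) and (iii) concern digits off the path and exclude at most three values on each level. They fail with probability at most $\sum9/q_i<1/2$. Hence the leaf is an exit with probability at least $1/(8J)$. For the $2^h$ leaves these events are disjoint, which proves the first claim.

For the second, put $y=e^{-w_v/(2J)}$. The vertex $v$ contributes the factor $\sum y^j/\sum y^{2j}$, where $j$ runs over the possible values of $g_v$. This is at most 2, since $y^{2j}+y^{2j+1}\le2y^{2j}$.

Finally, a digit contributes a factor at most $q_v$ to $\Omega$, and a counter at most $(1-e^{-1/J})^{-1}\le2J$. As $\log q_i=O(i+1)$ and $\log J=O(h^2)$, we get
\[ \log\Omega\le\sum_{i<h}2^{h-i}\log q_i+(h+1)\log(2J)=O(2^h). \qedhere \]
\end{proof}

\begin{Lemma}\label{pair}
There is an absolute constant $C\ge1$ with the following property. For every $J=2^r$, $r\ge8$, and every integer $l\ge8$ there are sets $A,B$ of integers such that
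\[ \log|A|\le ClJ,\qquad |A+B|\le\frac{e^{l/J}}{1-2e^{-l/4}}\,|A|,\qquad\mu(A,B)\ge2^l . \]
\end{Lemma}

\begin{proof}
Put $t=16lJ/2^h$; this is an integer, as $r\ge h$. We work in $\Gamma^t$, where the weight is the sum of the weights of the components. Choose an element of $(\Gamma^+)^t$ with independent components distributed as above.

By Lemma \ref{prob} the number of components that have an exit is a binomial variable with mean at least $2l$. By Chernoff's inequality it is less than $l$ with probability at most $e^{-l/4}$. By the same lemma and Markov's inequality, the weight exceeds $4Jt|V|$ with probability at most $(2e^{-2})^{t|V|}\le e^{-l/4}$. Let $Y$ be the set of elements for which neither event occurs. It has probability at least $\gamma=1-2e^{-l/4}$. Each of its elements has probability at least $e^{-4t|V|}\Omega^{-t}$, so
\[ \log|Y|\le4t|V|+t\log\Omega=O(t2^h)=O(lJ). \]

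Let $a(L)$ and $b(L)$ be the number of elements of weight at most $L$ in $Y$ and in $(\Gamma^+)^t$, respectively. With $x=e^{-1/J}$ we have
\[ \sum_{L\ge0}a(L)x^L\ge\frac{\gamma\,\Omega^t}{1-x},\qquad\sum_{L\ge0}b(L+l)x^L\le\frac{x^{-l}\Omega^t}{1-x}. \]
Hence there is an $L$ such that
\[ b(L+l)\le\gamma^{-1}e^{l/J}a(L); \]
in particular $a(L)>0$. Let $A$ consist of the elements of $Y$ of weight at most $L$. Let $B$ consist of the elements of $\Gamma^t$ that have at most $l$ nonzero components, each of the form $e_\lambda$ with a leaf $\lambda$. Every element of $A+B$ lies in $(\Gamma^+)^t$ and has weight at most $L+l$. This proves the first two inequalities.

For each $g\in A$ select $l$ components that have an exit. Given any subset of them, apply the map $*$ to the components in this subset and leave the others unchanged. The result belongs to $g-B$. By Lemma \ref{exit} it determines the subset, which is the set of its components outside $\Gamma^+$, and then it determines $g$. Consequently $|X-B|\ge2^l|X|$ for every $X\subset A$.

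By Lemma \ref{normal} the group $\Gamma^t$ is free. So there is a homomorphism to $\Z$ that is injective on each of $A$, $B$, $A+B$ and $A-B$, and the images of $A$ and $B$ have the required properties.
\end{proof}

\begin{Rem}
The term $e_{v^+}$ in \eqref{rel} serves only to make $\Gamma$ torsion-free. It costs a factor $1-O(1/q_i)$ on level $i$, and this is why we let the bases $q_i$ grow.
\end{Rem}

\begin{proof}[Proof of Theorem \ref{sub}]
Write $\kappa=\log K$ and $M=\log m$.

(a) Take $X$ as in \eqref{plu} and put $\mu=\mu(A,B)$. By \eqref{tri},
\[ |jB|\,|X-B|\le|X+jB|\,|(j+1)B|, \]
so $|(j+1)B|\ge\mu K^{-j}|jB|$. Multiplying these inequalities for $j=0,\dots,s-1$ we obtain
\[ \mu^sK^{-s(s-1)/2}\le|sB|\le|X+sB|\le K^sm . \]
Thus $\log\mu\le(s+1)\kappa/2+M/s$. The choice $s=\lfloor\sqrt{2M/\kappa}\rfloor+1$ gives $\log\mu\le\kappa+\sqrt{2\kappa M}$.

(b) Choose an integer $l_0\ge8$ such that $(1-2e^{-l_0/4})^{-1}\le\sqrt K$. For $K\ge2$ we take $l_0=8$. Assume first that
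\begin{equation}\label{large}
M\ge\kappa,\qquad\sqrt{\kappa M}\ge2^9Cl_0 ,
\end{equation}
which is true when $m$ is large in terms of $K$. Let $J$ be the power of 2 with
\[ 2^8\sqrt{M/\kappa}\le J<2^9\sqrt{M/\kappa}, \]
and let $l=\lfloor M/(CJ)\rfloor$. Then
\[ l\ge l_0,\qquad l\ge\frac{\sqrt{\kappa M}}{2^{10}C},\qquad\frac lJ\le\frac M{J^2}\le\frac\kappa2 . \]
The sets of Lemma \ref{pair} satisfy $|A|\le m$, $|A+B|\le K|A|$ and $\mu(A,B)\ge2^l$, which gives the claim.

If $K\ge2$ and \eqref{large} fails, then $\sqrt{\kappa M}<\max(\kappa,2^{12}C)$. In this case take $A=\{0\}$ and $B=\{1,\dots,\lfloor K\rfloor\}$. Here
\[ \mu(A,B)=\lfloor K\rfloor\ge\max\big(2,\sqrt K\big), \]
and this suffices if $c$ is a small enough absolute constant.
\end{proof}

\begin{thebibliography}{99}

\bibitem{fournier} J. J. F. Fournier, \emph{Sharpness in Young's inequality for convolution}, Pacific J. Math. \textbf{72} (1977), 383--397.

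\bibitem{ghr} K. Gyarmati, F. Hennecart and I. Z. Ruzsa, \emph{Sums and differences of finite sets}, Funct. Approx. Comment. Math. \textbf{37} (2007), 175--186.

\bibitem{haight} J. A. Haight, \emph{Difference covers which have small $k$-sums for any $k$}, Mathematika \textbf{20} (1973), 109--118.

\bibitem{hry} F. Hennecart, G. Robert and A. Yudin, \emph{On the number of sums and differences}, Ast\'erisque \textbf{258} (1999), 173--178.

\bibitem{kk} N. H. Katz and P. Koester, \emph{On additive doubling and energy}, SIAM J. Discrete Math. \textbf{24} (2010), 1684--1693.

\bibitem{linli} H. Lin and S. Li, \emph{Settling the optimal exponent relating sumsets and difference sets}, arXiv:2607.27199.

\bibitem{petridis} G. Petridis, \emph{New proofs of Pl\"unnecke-type estimates for product sets in groups}, Combinatorica \textbf{32} (2012), 721--733.

\bibitem{r78} I. Z. Ruzsa, \emph{On the cardinality of $A+A$ and $A-A$}, Combinatorics (Keszthely, 1976), Colloq. Math. Soc. J. Bolyai 18, North-Holland, 1978, 933--938.

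\bibitem{r09} I. Z. Ruzsa, \emph{Sumsets and structure}, Combinatorial Number Theory and Additive Group Theory, Birkh\"auser, 2009, 87--210.

\bibitem{r16} I. Z. Ruzsa, \emph{More differences than multiple sums}, arXiv:1601.04146.

\bibitem{ss} T. Schoen and I. D. Shkredov, \emph{A remark on $A+B$ and $A-A$ for compact sets in $\mathbb R^n$}, arXiv:1605.07170.

\bibitem{staps} M. Staps, \emph{The relative sizes of sumsets and difference sets}, Integers \textbf{15} (2015), A42.

\end{thebibliography}

\end{document}
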